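\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=3cm,footskip=1cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{The Howland - Kato Commutator Problem Is Universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kato asked for a classification of the bounded real functions $f$ and $g$ with $i[f(P),g(Q)]\ge 0$. His proposed answer was recently disproved. We show, in two precise senses, that no answer of the same kind can replace it. First, every closed relation is the positivity relation of two continuous families of smooth increasing functions. In particular, the set of $\hbar$ for which $i[f(\hbar P),g(Q)]\ge0$ can be any bounded closed set. Second, for functions of the form $\tanh(\text{linear}+\text{trigonometric polynomial})$, deciding positivity to a given tolerance is PSPACE-complete. The second result comes from an exact formula for the commutator, which also solves the problem explicitly for a family of pairs outside Kato's classes.
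\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $P=-id/dx$ and let $Q$ be multiplication by $x$ in $L^2(\R)$. While studying dense point spectrum, J. Howland \cite{JSH} found that the operator
$$C(f,g)=i[f(P),g(Q)]$$
is positive when $f(t)=\arctan(t/2)$ and $g(t)=\tanh t$. T. Kato \cite{TK} then posed the problem of finding all bounded real $f$ and $g$ with this property. For $a>0$ let $K_a$ be the class of bounded real functions on $\R$ which continue analytically to $|\im z|<a$ and satisfy $\im f(z)\im z\ge0$ there.

\begin{thm}[Kato]
The operator $C(f,g)$ is positive whenever $f\in K_a$, $g\in K_b$ and $ab\ge\pi/2$.
\end{thm}

Kato suggested that, up to a common sign, all non-zero positive commutators arise in this way. Herbst and Kriete \cite{HK} named this conjecture K. They proved that a non-zero positive commutator forces $f$ and $g$ to be continuous and strictly monotone. Froese and Herbst \cite{FH} showed that an exponential moment of $f'$ places $g$ in a Kato class. Frank and Ivanisvili \cite{FI} disproved K by showing that $C(\arctan,\arctan)\ge0$. Most recently Froese, Herbst and Schraven \cite{FHS} proved K for commutators of finite rank and showed that it fails generically. They describe the classification problem as wide open.

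So Kato's list of examples is too short. One might still hope for a longer list, or for a different explicit criterion. Our first result shows that the relation $C(f,g)\ge0$ can be arbitrarily complicated.

\begin{thm}\label{universal}
Let $X$ and $Y$ be separable metric spaces and let $\mathcal R$ be any closed subset of $X\times Y\times(0,1]$. There are bounded, smooth, strictly increasing functions $f_\sigma$ $(\sigma\in X)$ and $g_\tau$ $(\tau\in Y)$, depending continuously on $\sigma$ and $\tau$ in the supremum norm, such that for all $\sigma$, $\tau$ and all $\hbar>0$
$$i[f_\sigma(\hbar P),g_\tau(Q)]\ge0\quad\Longleftrightarrow\quad(\sigma,\tau,\hbar)\in\mathcal R .$$
\end{thm}

According to K, positivity would be decided by one number attached to $f$ and one attached to $g$, namely the widths of the largest strips. It would also persist when $\hbar$ is decreased. Both features fail as badly as they can.

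\begin{corollary}\label{planck}
(i) A set $E\subset(0,\infty)$ equals $\{\hbar>0: i[f(\hbar P),g(Q)]\ge0\}$ for some non-constant, bounded, increasing $f$ and $g$ if and only if $E$ is bounded and closed in $(0,\infty)$.

(ii) There do not exist an integer $d$, maps $I,J$ from the bounded smooth increasing functions to $\R^d$, and a semialgebraic set $\Sigma\subset\R^{2d}$ such that $C(f,g)\ge0$ exactly when $(I(f),J(g))\in\Sigma$. No regularity of $I$ and $J$ is assumed.
\end{corollary}

The functions in Theorem \ref{universal} are specially constructed, and their derivatives decay slowly. We next turn to elementary functions resembling Kato's own. Write
\begin{equation}\label{form}
f=\tanh u,\quad u(p)=\alpha p+k(p),\qquad g=\tanh v,\quad v(x)=\beta x+h(x),
\end{equation}
with $\alpha,\beta>0$. We call $(f,g)$ a \emph{trigonometric pair} if $k$ and $h$ are real trigonometric polynomials of mean zero, $k$ has period $2\pi$, $h$ has an integer period $D$, and the Fourier coefficients of $u'$ and $v'$ lie in $\Q+i\Q$. Such a pair is specified by listing, in binary, $D$ and the non-zero coefficients with their indices.

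\begin{thm}\label{pspace}
The following problem is PSPACE-complete. Given a trigonometric pair and a rational $\delta>0$ such that either $C(f,g)\ge0$ or $\inf\spec C(f,g)\le-\delta$, decide which is the case. The problem remains PSPACE-hard when $u'/\alpha$ and $v'/\beta$ take their values in $[1/4,7/4]$.
\end{thm}

Here is what this means for Kato's question. His condition has the form ``there is a strip such that at every point of it an explicit inequality holds.'' Consider any criterion of this general shape. It may use a fixed number of alternating quantifiers, each ranging over data of polynomial length (points, widths, matrices), followed by a test that can be carried out in polynomial time. Such a criterion defines a problem in the polynomial hierarchy. By Theorem \ref{pspace} it cannot characterize positivity, even for trigonometric pairs, unless PSPACE equals that hierarchy. This consequence is conditional, whereas the theorems themselves are not. Of course neither theorem excludes a classification within a subclass, such as the one in \cite{FHS}.

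Theorem \ref{pspace} rests on an identity which removes the hyperbolic tangents from the problem.

\begin{thm}\label{formula}
Let $f$ and $g$ be as in (\ref{form}). Suppose that $k$ and $h$ are real on $\R$, and are bounded and analytic in strips of half-width greater than $\beta$ and $\alpha$ respectively. Suppose also that $\sup_{|\im z|\le\alpha}|\im v(z)|<\pi/2$. Then $C(f,g)=\frac12W^*TW$, where
\begin{align*}
T&=\im\big(e^{2i\alpha\beta}\,e^{2h(Q+i\alpha)}\,e^{2k(P+i\beta)}\big),\\
W&=e^{i\alpha\beta-h(Q-i\alpha)}\,\sech v(Q-i\alpha)\;e^{-k(P)}\sech u(P).
\end{align*}
The operator $W$ is bounded and has dense range, so $C(f,g)\ge0$ if and only if $T\ge0$.
\end{thm}

When the two factors in $T$ commute we get a complete answer.

\begin{corollary}\label{resonant}
Let $f(p)=\tanh(\alpha p+a\sin tp)$ and $g(x)=\tanh(\beta x+b\sin\xi x)$, with all six parameters positive, $t\xi\in2\pi\Z$ and $\alpha\beta+b\sinh\alpha\xi<\pi/2$. Then $C(f,g)\ge0$ if and only if
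$$a\sinh\beta t+b\sinh\alpha\xi\le\min(\alpha\beta,\ \pi/2-\alpha\beta).$$
\end{corollary}

When they do not commute, $T$ can imitate any sum of a circulant matrix and a diagonal matrix. On $\ell^2(\Z/D\Z)$ let $(Sc)(m)=c(m+1)$ and $(Zc)(m)=e^{2\pi im/D}c(m)$. Let $\mathcal L(D,\Gamma)$ be the set of Laurent polynomials $A(z)=\sum_{0<|n|\le D}A_nz^n$ with $A_{-n}=\overline{A_n}$ and $\sum|A_n|\le\Gamma$. Since $S^D=Z^D=1$, every Hermitian circulant matrix has the form $A(S)$, and every real diagonal matrix has the form $B(Z)$, with $A,B\in\mathcal L(D,\Gamma)$ for some $\Gamma$.

\begin{thm}\label{embed}
Given an integer $D\ge2$ and rationals $\Gamma\ge1$ and $0<\eps<1$, one can compute in polynomial time an integer $N$ and positive rationals $\mu\ge2\Gamma$, $s$ and $\delta$ with the following property. For $A,B\in\mathcal L(D,\Gamma)$ define $f$ and $g$ by (\ref{form}), with $k$ and $h$ of mean zero and
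\begin{equation}\label{uv}
\begin{split}
u'(p)&=s\Big(1-\tfrac12\cos DNp+\tfrac1{2\mu}A(e^{iNp})\Big),\\
v'(x)&=s\Big(1-\tfrac12\cos2\pi x+\tfrac1{2\mu}B(e^{2\pi ix/D})\Big).
\end{split}
\end{equation}
If $A(S)+B(Z)\ge\eps$, then $C(f,g)\ge0$. If $A(S)+B(Z)$ has an eigenvalue $\le-\eps$, then $\inf\spec C(f,g)\le-\delta$.
\end{thm}

Note that $f$ depends only on $A$, and $g$ only on $B$. The formulas (\ref{uv}) can be short even when the dimension $D$ is exponentially large.

We prove Theorem \ref{universal} first. The proofs of Theorems \ref{formula}, \ref{embed} and \ref{pspace} follow in that order and are independent of it. As in \cite{HK}, ``positive'' means non-negative, and inner products are linear in the second entry. For a bounded operator, $\im X=(X-X^*)/2i$.

\section{Acknowledgement}

Several ideas used below are borrowed. The kernel of the commutator is taken from \cite{TK,HK}. The case $k=0$ of the first step in the proof of Theorem \ref{formula} is the formula in the last section of \cite{HK}. The pairs in Theorem \ref{universal} are perturbations of the arctangent pair of \cite{FI}, although positivity is proved differently. Corollary \ref{planck}(i) is in the spirit of Narcowich's Wigner spectrum \cite{N}. Finding a finite-dimensional system inside one canonical pair by means of modular variables goes back to Zak \cite{Z} and to Gottesman, Kitaev and Preskill \cite{GKP}. Plaisted \cite{Pl} encoded Boolean variables in sparse polynomials through distinct primes. Fefferman and Lin \cite{FL} showed that exponentially precise ground state energies of spin systems are PSPACE-complete.

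\section{Theorem \ref{universal} - every closed relation occurs}

We begin with a test for positivity.

\begin{lemma}\label{test}
Let $r(p,q)$ be a Hermitian $C^1$ kernel with locally Lipschitz first derivatives. Suppose that $|r|$, $|\partial_pr|$, $|\partial_qr|$ and $|\partial_p\partial_qr|$ are a.e. bounded by $m(p-q)$, where $\int m\le1$. Then the kernel $e^{-|p-q|}+r(p,q)$ defines a positive form on $C_0^\infty(\R)$.
\end{lemma}

\begin{proof}
For $\psi\in C_0^\infty$ put $y=\frac12e^{-|\cdot|}*\psi$, so that $\psi=y-y''$. The form of $e^{-|p-q|}$ at $\psi$ equals $2(\|y\|^2+\|y'\|^2)$. In the form of $r$, integrate by parts once in each factor $y''$. Young's inequality then bounds its absolute value by $(\|y\|+\|y'\|)^2\le2(\|y\|^2+\|y'\|^2)$.
\end{proof}

The idea of the construction is as follows. We give $f'$ two deep wells, and we give $g'$ a very small oscillation of frequency $N$. The oscillation shifts $\hbar P$ by $\hbar N$. It destroys positivity if this shift carries one well to the other, and otherwise it is harmless.

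\begin{proof}[Proof of Theorem \ref{universal}]
\emph{The functions.} The complement of $\mathcal R$ in $X\times Y\times(0,\infty)$ is open, and this space is Lindel\"of. So the complement is covered by a sequence of sets $X_j\times Y_j\times(\hbar_j-\eta_j,\hbar_j+\eta_j)$ with the following properties. The sets $X_j$ and $Y_j$ are balls, $0<\eta_j<\min(\hbar_j/5,1/4)$, and
\begin{equation}\label{box}
X_j'\times Y_j'\times(\hbar_j-5\eta_j,\hbar_j+5\eta_j)\ \text{ does not meet }\mathcal R,
\end{equation}
where the primes denote concentric open balls of twice the radius. Choose continuous functions $a_j:X\to[0,1]$, equal to $1$ on $X_j$ and to $0$ outside $X_j'$. Choose $b_j:Y\to[0,1]$ in the same way.

Fix an even $\theta\in C_0^\infty(-2,2)$ which equals $1$ on $[-1,1]$ and is non-increasing on $[0,\infty)$. Fix an even $\rho\in C_0^\infty(-1,1)$ with $0\le\rho\le1$ and $\rho(0)=1$. Let $\gamma=1/40$. For large numbers $N_j$ put
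$$d_j(p)=\sqrt{N_j}\,\Big[\theta\Big(\frac{p-N_j}{\eta_jN_j}\Big)+\theta\Big(\frac{p-N_j-\hbar_jN_j}{\eta_jN_j}\Big)\Big],\qquad \eps_j=e^{-\frac34\sqrt{N_j}} .$$
The two terms of $d_j$ have disjoint supports, which we call the wells of index $j$. They lie in $[N_j/2,(2+\hbar_j)N_j]$. Define $f_\sigma(p)=\int_0^pe^{w}$, where
$$w=w_0-\sum_ja_j(\sigma)d_j,\qquad w_0(p)=-\log\big(1+(p/80)^2\big).$$
Define $g_\tau$ by $g_\tau(0)=0$ and
$$\varphi(\xi):=\int e^{-i\xi x}g_\tau'(x)\,dx=e^{-|\xi|}+\sum_jb_j(\tau)\eps_j\big(\rho(\xi-N_j)+\rho(\xi+N_j)\big).$$

Put $N_0=0$ and choose $N_1<N_2<\cdots$ in turn, so large that
\begin{enumerate}
\item[(a)] the $d_j$ have disjoint supports, $\eta_jN_j>1$, and $\sum_{i<j}\sqrt{N_i}\le\log N_j$;
\item[(b)] $\|d_j'\|_\infty$ and $\|d_j''\|_\infty$ are at most $\min\big(\gamma/2,\ 2^{-j}/(N_{j-1}+1)\big)$;
\item[(c)] $N_j^3e^{-\frac14\sqrt{N_j}}\le\kappa2^{-j}$, where $\kappa>0$ is a small constant depending only on $\rho$;
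\item[(d)] $\eta_je^{\frac14\sqrt{N_j}}>2\hbar_j\big(1+(2+\hbar_j)^2N_j^2\big)$.
\end{enumerate}
Then $w\le w_0\le0$ and $|w'|,|w''|\le\gamma$. Moreover
$$g_\tau'(x)=\frac1{\pi(1+x^2)}+\sum_jb_j(\tau)\eps_j\,\tilde\rho(x)\cos N_jx$$
for a fixed Schwartz function $\tilde\rho$, so $g_\tau'>0$ if $\kappa$ is small. Thus $f_\sigma$ and $g_\tau$ are bounded, strictly increasing and smooth, with bounded derivatives. They depend continuously on $\sigma$ and $\tau$ by dominated convergence.

\emph{The kernel.} Write $f=f_\sigma$. In the momentum representation $i[f(\hbar P),g_\tau(Q)]$ has the kernel
$$\frac1{2\pi}\,\frac{f(\hbar p)-f(\hbar q)}{p-q}\,\varphi(p-q),$$
see \cite[Section 3]{HK} and \cite[Section 1]{FH}. We divide by $\hbar\sqrt{f'(\hbar p)f'(\hbar q)}/2\pi$. The commutator is therefore positive if and only if the continuous kernel $\ell(p,q)\varphi(p-q)$ is positive definite, where
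\begin{equation}\label{ell}
\ell(p,q)=\int_0^1\exp\Big(w\big(\hbar(tp+(1-t)q)\big)-\tfrac12w(\hbar p)-\tfrac12w(\hbar q)\Big)dt .
\end{equation}
On the diagonal this kernel equals $1$.

\emph{Points outside $\mathcal R$.} Choose $j$ with $a_j(\sigma)=b_j(\tau)=1$ and $|\hbar-\hbar_j|<\eta_j$. Take $q=N_j/\hbar$ and $p=q+N_j$. Then $d_j(\hbar p)=d_j(\hbar q)=\sqrt{N_j}$, so $f'\le e^{-\sqrt{N_j}}$ at both $\hbar p$ and $\hbar q$. Between the two wells there is an interval of length at least $\eta_jN_j$ on which $w=w_0$. Hence, by (d),
$$\ell(p,q)\varphi(p-q)\ge\frac{\eta_j\,e^{\sqrt{N_j}}}{2\hbar_j\big(1+(2+\hbar_j)^2N_j^2\big)}\,\eps_j>1 .$$
So a $2\times2$ principal minor is negative, and the commutator is not positive.

\emph{Points of $\mathcal R$.} Now $\hbar\le1$. Differentiating (\ref{ell}) we find
\begin{equation}\label{ellbounds}
e^{-\gamma|p-q|/2}\le\ell\le e^{\gamma|p-q|/2},\qquad|\partial_p\ell|,\ |\partial_q\ell|,\ |\partial_p\partial_q\ell|\le2\gamma\ell .
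\end{equation}
We apply Lemma \ref{test} with $r=r_0+\sum_jr_j$, where $r_0=(\ell-1)e^{-|p-q|}$ and $r_j$ is $\ell$ times the $j$th term of $\varphi(p-q)$.

Since $\ell-1$ vanishes on the diagonal, $r_0$ is $C^1$ with locally Lipschitz derivatives. By (\ref{ellbounds}) it has the majorant
$$m_0(t)=\gamma\big(6+|t|/2\big)e^{-(1-\gamma/2)|t|},\qquad\int m_0\le14\gamma<\tfrac12 .$$

Next fix $j$ with $b_j(\tau)\ne0$. We claim that
\begin{equation}\label{claim}
\ell(p,q)\le e\,N_j(N_j+2)^2e^{\frac12\sqrt{N_j}}\quad\text{whenever }\ \big||p-q|-N_j\big|\le1 .
\end{equation}
Put $p_1=\hbar p$ and $q_1=\hbar q$, and let $z$ lie between them. Note that $|p_1-q_1|\le N_j+1$. We estimate the contribution of each term of $w$ to $w(z)-\frac12w(p_1)-\frac12w(q_1)$. The term $w_0$ contributes at most $2\log(N_j+2)$. The terms with $i<j$ together contribute at most $\log N_j$, by (a). Those with $i>j$ together contribute at most $1$, by (b).

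It remains to show that the $j$th term contributes at most $\frac12\sqrt{N_j}$. This is clear if $a_j(\sigma)=0$. Otherwise (\ref{box}) gives $|\hbar-\hbar_j|\ge5\eta_j$. Then $p_1$ and $q_1$ cannot lie in different wells of index $j$, since that would give
$$|\hbar-\hbar_j|N_j\le4\eta_jN_j+1<5\eta_jN_j .$$
If at most one of the two points lies in a well of index $j$, then $\frac12d_j(p_1)+\frac12d_j(q_1)\le\frac12\sqrt{N_j}$. If both lie in the same well, then $d_j(z)\ge\min(d_j(p_1),d_j(q_1))$, and the contribution is at most $\frac12|d_j(p_1)-d_j(q_1)|\le\frac12\sqrt{N_j}$. This proves (\ref{claim}).

By (\ref{ellbounds}) and (\ref{claim}), $r_j$ has a majorant $m_j$ with $\int m_j\le c_\rho N_j^3e^{-\frac14\sqrt{N_j}}$, where $c_\rho$ depends only on $\rho$. If $\kappa\le1/(2c_\rho)$, then (c) gives $\sum_{j\ge1}\int m_j\le\frac12$. Lemma \ref{test} now shows that the commutator is positive.
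\end{proof}

\begin{proof}[Proof of Corollary \ref{planck}]
(i) Let $E$ be bounded and closed. After rescaling $f$ we may assume that $E\subset(0,1]$, and we apply the theorem with $X$ and $Y$ single points.

Conversely, a dilation shows that $i[f(\hbar P),g(Q)]$ is unitarily equivalent to $i[f(P),g(\hbar Q)]$. The latter is strongly continuous in $\hbar$, so $E$ is closed. If $E$ were unbounded, letting $\hbar\to\infty$ would give $i[f(P),1_{(0,\infty)}(Q)]\ge0$. By \cite[Theorem 1.2]{HK} this commutator is non-zero, because neither function is constant or periodic. But by \cite[Theorem 1.5]{HK} both functions in a non-zero positive commutator have continuous versions. This is a contradiction.

(ii) Let $X=\mathbb N$ and let $Y$ be the set of finite subsets of $\mathbb N$, both with the discrete metric. Take $\mathcal R=\{(\sigma,\tau,1):\sigma\in\tau\}$. Then the sets $\{a:(a,b)\in\Sigma\}$, $b\in\R^d$, would cut out every finite subset of the infinite set $\{I(f_\sigma):\sigma\in\mathbb N\}$. This is impossible, because a semialgebraic family has finite Vapnik--Chervonenkis dimension \cite[Chapter 5]{vdD}.
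\end{proof}

\section{Theorem \ref{formula} - an exact formula}

Formal calculations with $e^{\alpha P}$ and $e^{\beta Q}$ can give wrong answers, as \cite[Section 3]{HK} illustrates. We will use only the following fact.

\begin{lemma}\label{shift}
Let $\phi$ be bounded and continuous on $|\im z|\le a$, and analytic in the interior. Then
\begin{align}
(e^{aP}\eta,\phi(Q)e^{-aP}\chi)&=(\eta,\phi(Q-ia)\chi),\label{shiftP}\\
(e^{aQ}\eta,\phi(P)e^{-aQ}\chi)&=(\eta,\phi(P+ia)\chi),\label{shiftQ}
\end{align}
whenever $\eta$ and $\chi$ lie in the domains of the exponentials applied to them.
\end{lemma}

\begin{proof}
Suppose first that $\hat\eta,\hat\chi\in C_0^\infty$. The left side of (\ref{shiftP}) is $\int\eta^\sharp(x+ia)\phi(x)\chi(x+ia)\,dx$, where $\eta^\sharp(z)=\overline{\eta(\bar z)}$. Moving the contour down by $ia$ gives the right side. These vectors form a core for $e^{\pm aP}$, so (\ref{shiftP}) holds in general. The Fourier transform turns it into (\ref{shiftQ}).
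\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
We use the identity $|\cosh z|^2=\sinh^2\re z+\cos^2\im z$. Together with the hypothesis on $v$, it shows that $g$ is bounded on $|\im z|\le\alpha$ and that $|\sech v(x-i\alpha)|\le ce^{-\beta|x|}$. Thus $W$ is a product of a function of $Q$ and a function of $P$, each bounded and nowhere zero. So $W$ is bounded and has dense range.

Let $\psi\in L^2(\R)$ and $E=e^{2k(P)}$. Put $\chi_1=e^{-k(P)}\sech u(P)\,\psi$. This vector lies in the domains of $e^{\pm\alpha P}$. With $\eta_+=e^{\alpha P}E\chi_1$ and $\eta_-=e^{-\alpha P}\chi_1$ we have
$$\psi=\tfrac12(\eta_++\eta_-),\qquad f(P)\psi=\tfrac12(\eta_+-\eta_-).$$
Therefore, by (\ref{shiftP}),
\begin{equation}\label{step1}
\begin{split}
(\psi,C(f,g)\psi)&=-2\im(f(P)\psi,g(Q)\psi)=-\im(\eta_+,g(Q)\eta_-)\\
&=-\im(E\chi_1,g(Q-i\alpha)\chi_1)=\im(g(Q-i\alpha)\chi_1,E\chi_1).
\end{split}
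\end{equation}

We now repeat this step in the other variable. Put $\chi_2=W\psi$, which lies in the domains of $e^{\pm\beta Q}$. Let
$$\zeta_+=e^{\beta Q}e^{-2i\alpha\beta+2h(Q-i\alpha)}\chi_2,\qquad\zeta_-=e^{-\beta Q}\chi_2 .$$
Then $\zeta_\pm=e^{\pm v(Q-i\alpha)}\sech v(Q-i\alpha)\chi_1$, and so
$$\chi_1=\tfrac12(\zeta_++\zeta_-),\qquad g(Q-i\alpha)\chi_1=\tfrac12(\zeta_+-\zeta_-).$$
Since $E$ is self-adjoint, the right side of (\ref{step1}) equals $\frac12\im(\zeta_+,E\zeta_-)$. By (\ref{shiftQ}) this is
$$\tfrac12\im\big(\chi_2,\ e^{2i\alpha\beta}e^{2h(Q+i\alpha)}e^{2k(P+i\beta)}\chi_2\big)=\tfrac12(W\psi,TW\psi).\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{resonant}]
The unitaries $e^{itP}$ and $e^{i\xi Q}$ commute. Conjugation by translations in $p$ and in $x$ rotates them independently, so their joint spectrum is the whole torus. On this torus $T$ is a positive continuous function times
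$$\sin\big(2\alpha\beta+2a\sinh\beta t\,\cos\theta_1+2b\sinh\alpha\xi\,\cos\theta_2\big).$$
The argument of the sine ranges over an interval centered at $2\alpha\beta\in(0,\pi)$. So $T\ge0$ exactly when this interval lies in $[0,\pi]$.
\end{proof}

\begin{remark}
In particular $C(f,f)\ge0$ for
$$f(x)=\tanh\Big(\frac x2+\frac{\sin2\sqrt\pi x}{8\sinh\sqrt\pi}\Big).$$
At $z=\sqrt\pi/2+i$ the argument of $\tanh$ has imaginary part $\frac12-\frac14\cosh\sqrt\pi$, which lies in $(-\pi/2,0)$. Hence $\im f<0$ near this point and $f\notin K_1$. Since $1<\pi/2$, this is a counterexample to K. Unlike the one in \cite{FI}, it has an exponentially decaying derivative.
\end{remark}

\section{Theorem \ref{embed} - finite matrices inside the commutator}

We first find the leading term of $T$ when $\alpha$ and $\beta$ are small.

\begin{lemma}\label{small}
Let $K$ and $L$ be real trigonometric polynomials, written as sums of complex exponentials. Let $R\ge1$ bound their frequencies and the sum of the absolute values of the coefficients of each. Take $\alpha=\beta=s$, $k=sK$ and $h=sL$, with $0<sR\le1/4$. Then Theorem \ref{formula} applies, and
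$$\Big\|\frac T{2s^2}-\big(1+K'(P)+L'(Q)+i[K(P),L(Q)]\big)\Big\|\le4\cdot10^5R^3s .$$
\end{lemma}

\begin{proof}
In the strip $|\im z|\le1/R$ we have $|K|,|L|\le eR$. So $|\im v(z)|\le s^2+esR<\pi/2$ for $|\im z|\le s$, and the theorem applies. The operator
$$T=\frac1{2i}\Big(e^{2is^2}e^{2sL(Q+is)}e^{2sK(P+is)}-e^{-2is^2}e^{2sK(P-is)}e^{2sL(Q-is)}\Big)$$
extends to an entire function of $s$. For $|s|\le1/R$ its norm is at most $e^{2+4e}<4\cdot10^5$. With $K=K(P)$ and $L=L(Q)$, the first product in the bracket is
$$1+2s(K+L)+2s^2\big(i+iK'+iL'+K^2+L^2+2LK\big)+O(s^3).$$
For real $s$ the second product is its adjoint. So the Taylor series of $T$ begins with $2s^2(1+K'+L'+i[K,L])$. By Cauchy's estimates the remainder has norm at most $8\cdot10^5(sR)^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embed}]
Let $\mu=10\Gamma^2/\eps$. Let $N$ be the least integer with $N\equiv1\pmod D$ and $N\ge16\mu D/\eps$, and put $R=DN$. We require
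$$s\le\eps/(10^7\mu R^3),$$
and will impose one more upper bound on $s$ below. Let $H=A(S)+B(Z)$, $U=e^{iNP}$ and $V=e^{2\pi iQ/D}$. With $\omega=e^{2\pi i/D}$ we have $UV=\omega VU$, just as $SZ=\omega ZS$.

Write $k=sK$ and $h=sL$. By (\ref{uv}), $2\mu(1+K'(P)+L'(Q))$ equals
$$\mathcal H=\mu(1-\re U^D)+\mu(1-\re V^D)+A(U)+B(V).$$
The coefficients of $K'$ have absolute sum at most $3/4$, and so do those of $L'$. In absolute value, the frequencies of $K$ lie in $[N,DN]$ and those of $L$ lie in $[2\pi/D,2\pi]$. So the coefficients of $K$ have absolute sum at most $1/N$, and those of $L$ at most $D$. In particular $\|[K(P),L(Q)]\|\le2D/N$. Lemma \ref{small} now gives
\begin{equation}\label{TH}
\|\mu s^{-2}T-\mathcal H\|\le4\mu D/N+8\cdot10^5\mu R^3s\le\eps/2 .
\end{equation}

\emph{Suppose that $H\ge\eps$.} The unitaries $U^D$ and $V^D$ commute with both $U$ and $V$. So do their arguments $\sigma=\arg U^D$ and $\tau=\arg V^D$, which we take in $(-\pi,\pi]$. Put $\tilde S=e^{-i\sigma/D}U$ and $\tilde Z=e^{-i\tau/D}V$. Then
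$$\tilde S^D=\tilde Z^D=1,\qquad\tilde S\tilde Z=\omega\tilde Z\tilde S .$$
These relations define the algebra of $D\times D$ matrices, so $A(\tilde S)+B(\tilde Z)\ge\eps$.

The operators $\sigma$ and $\tilde S$ are functions of $U$. We may therefore use the scalar inequalities $1-\cos\sigma\ge\sigma^2/5$ and $|e^{in\sigma/D}-1|\le|\sigma|$, valid for $|\sigma|\le\pi$ and $|n|\le D$. They give
$$\mu(1-\re U^D)+A(U)\ge A(\tilde S)+\frac{\mu\sigma^2}5-\Gamma|\sigma|\ge A(\tilde S)-\frac{5\Gamma^2}{4\mu}=A(\tilde S)-\frac\eps8 .$$
The same holds for $V$, $B$ and $\tilde Z$. Hence $\mathcal H\ge3\eps/4$. By (\ref{TH}) we have $T\ge0$, and so $C(f,g)\ge0$.

\emph{Suppose that $H$ has an eigenvalue $\le-\eps$.} Fix $\chi\in C_0^\infty(-\frac12,\frac12)$ of norm one. For an integer $\nu\ge N$ and $0<r\le1$ define an isometry $J:\ell^2(\Z/D\Z)\to L^2(\R)$ by
$$(Jc)(x)=(\nu r)^{-1/2}\sum_{m=0}^{\nu D-1}c(m)\,\chi\big((x-m)/r\big).$$
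Let $|n|\le D$. Since $N\equiv1\pmod D$, the functions $U^nJc$ and $JS^nc$ differ only in at most $DN$ terms at each end of the sum. On the support of the $m$th term we have $|e^{2\pi inx/D}-\omega^{nm}|\le\pi r$. Thus
$$\|U^nJ-JS^n\|\le\sqrt{2N/\nu},\qquad\|V^nJ-JZ^n\|\le\pi r .$$
Choose $\nu$ and $r$ so that $(\mu+\Gamma)(\sqrt{2N/\nu}+\pi r)\le\eps/4$. Then $\|\mathcal HJ-JH\|\le\eps/4$. Let $\psi=Jc$, where $c$ is a normalized eigenvector for the lowest eigenvalue of $H$. By (\ref{TH}),
$$\mu s^{-2}(\psi,T\psi)\le-\eps/4,\qquad\|\mu s^{-2}T\|\le5\mu .$$

The two factors of $W$ are bounded by an absolute constant. They differ from $1$ by $O(s(R+|x|))$ and $O(s(R+|p|))$ respectively. Since $\|Q\psi\|\le\nu D$ and $\|P\psi\|\le\|\chi'\|/r$, it follows that
$$\|W\psi-\psi\|\le c_0s\,(R+\nu D+1/r)$$
with an absolute constant $c_0$. We take $s$ so small that this is at most $\eps/(120\mu)$. Then $\mu s^{-2}(W\psi,TW\psi)\le-\eps/8$, and therefore
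$$(\psi,C(f,g)\psi)\le-\delta,\qquad\delta=\eps s^2/(16\mu).$$

The numbers $\mu$, $N$, $\nu$, $1/r$, $1/s$ and $1/\delta$ do not depend on $A$ and $B$. They can be taken rational and bounded by a fixed power of $D\Gamma/\eps$, and they can be computed in polynomial time.
\end{proof}

\begin{remark}
Lemma \ref{small} is already instructive for one frequency. Let $u'=s(1-\lambda\cos tp)$ and $v'=s(1-\lambda\cos\xi x)$, with $0<\lambda<1$. For large $t\xi$ and then small $s$, the operator $T/2s^2$ is close in norm to $1-\lambda(\cos tP+\cos\xi Q)$. The operator in parentheses is one half of Harper's operator with flux $t\xi$. So in this limit the boundary of the region of positivity in the $(t\xi,\lambda)$ plane is determined by the outer edge of Hofstadter's butterfly \cite{Ho}.
\end{remark}

\section{Theorem \ref{pspace} - the complexity of the problem}

We use the following theorem of Hearn and Demaine \cite{HD}. Consider a graph in which every vertex has degree at most three and every edge has weight $1$ or $2$. Call an orientation legal if the edges directed into each vertex have total weight at least $2$. Given a legal orientation and an edge, it is PSPACE-complete to decide whether that edge can be reversed by changing one edge at a time, passing only through legal orientations.

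\begin{proof}[Proof of Theorem \ref{pspace}: hardness]
Take an instance of this problem with $n$ edges. Record an orientation as a vector $z\in\{0,1\}^n$, so that the given orientation is $z=0$ and the distinguished edge is the first. Introduce further variables $y\in\{0,1\}^n$, with the constraints
$$y_j=1\ \Rightarrow\ z_j=0\quad(j\ge1),\qquad y_j=1\ \Rightarrow\ y_{j-1}=1\quad(j\ge2).$$
Together with the conditions at the vertices, we now have $2n$ variables and a list of constraints. Each constraint involves at most three variables, and each variable occurs in at most three constraints.

Let $\Omega\subset\{0,1\}^{2n}$ be the set of solutions. Join two solutions if they differ in one variable, and let $\Delta\ge0$ be the Laplacian of this graph. The only point of $\Omega$ with $y_n=1$ is $o=(0,(1,\dots,1))$. Starting from $o$ we can set $y_n,\dots,y_1$ to zero in turn, after which they impose no restriction. So the edge can be reversed if and only if $o$ is connected to a point with $z_1=1$.

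Put $M=4^n\ge|\Omega|$ and $\eps=1/(4M^2)$, and consider
$$H_1=\Delta+1_{\{z_1=1\}}-M^{-1}1_{\{y_n=1\}}+2\eps\quad\text{on }\ell^2(\Omega).$$
If the edge can be reversed, the Schwarz inequality along a shortest path from $o$ to $\{z_1=1\}$ gives
$$|c(o)|^2\le M\big(c,(\Delta+1_{\{z_1=1\}})c\big).$$
Hence $H_1\ge2\eps$. If it cannot be reversed, we test $H_1$ on the indicator function of the component of $o$. This shows that $H_1$ has an eigenvalue at most $-M^{-2}+2\eps=-2\eps$.

We now pass to a matrix of the form $A(S)+B(Z)$. Let $q_1,\dots,q_{2n}$ be the first $2n$ odd primes, and let $D$ be their product. Identify $\Z/D\Z$ with $\prod_j\Z/q_j\Z$, and regard $\Omega$ as a subset of it. Let $e_j\in\{1,\dots,D-1\}$ be congruent to $1$ modulo $q_j$ and to $0$ modulo the other primes, and put
$$A(\zeta)=-\sum_j(\zeta^{e_j}+\zeta^{-e_j}).$$
Then $\|A(S)\|\le4n$. Since each $q_j\ge3$, the compression of $A(S)$ to $\ell^2(\Omega)$ is minus the adjacency matrix of $\Omega$.

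For $m\in\Z/D\Z$ let $\mathrm{deg}_j(m)=1$ if the residues occurring in the constraints on the $j$th variable all lie in $\{0,1\}$, and these constraints hold after that variable is flipped. Otherwise let $\mathrm{deg}_j(m)=0$. On $\Omega$ the sum $\sum_j\mathrm{deg}_j$ is the degree in the graph. Let $\mathrm{err}(m)$ be the number of residues of $m$ outside $\{0,1\}$, plus the number of constraints whose residues lie in $\{0,1\}$ and violate them. Thus $\mathrm{err}=0$ on $\Omega$ and $\mathrm{err}\ge1$ elsewhere. Define
$$b=\sum_j\mathrm{deg}_j+1_{\{z_1=1\}}-M^{-1}1_{\{y_n=1\}}+2\eps+\Lambda\,\mathrm{err},\qquad\Lambda=\frac{32n^2}\eps+4n+2 .$$

The compression of $A(S)+b$ to $\ell^2(\Omega)$ is $H_1$. So if the edge cannot be reversed, $A(S)+b$ has an eigenvalue at most $-2\eps$. If it can be reversed, write $c=c_1+c_2$ with $c_1$ supported in $\Omega$ and $c_2$ in its complement. Then
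$$(c,(A(S)+b)c)\ge2\eps\|c_1\|^2-8n\|c_1\|\|c_2\|+(\Lambda-4n-1)\|c_2\|^2\ge\tfrac32\eps\|c\|^2 .$$

The function $b$ is a sum of $O(n)$ terms, each depending on at most seven residues. Each term therefore has a period of at most $q_{2n}^7$, which is polynomial in $n$. It follows that $b$ has only polynomially many non-zero Fourier coefficients on $\Z/D\Z$, and that these can be computed to polynomially many digits in polynomial time. Represent the constant term by $(\zeta^D+\zeta^{-D})/2$ and round the coefficients. We obtain a Laurent polynomial $B$ with coefficients in $\Q+i\Q$ and $\|B(Z)-b\|\le\eps/2$. Both $A$ and $B$ lie in $\mathcal L(D,\Gamma)$ for a $\Gamma$ with polynomially many digits.

Thus $A(S)+B(Z)\ge\eps$ if the edge can be reversed, and otherwise this matrix has an eigenvalue at most $-\eps$. Theorem \ref{embed} now produces, in polynomial time, a trigonometric pair and a number $\delta$. In the first case $C(f,g)\ge0$, and in the second $\inf\spec C(f,g)\le-\delta$. By (\ref{uv}), $u'/s$ and $v'/s$ take their values in $[1/4,7/4]$.
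\end{proof}

\begin{proof}[Proof of Theorem \ref{pspace}: membership in PSPACE]
Let $n$ be the length of the input. We write $E$ for bounds of the form $2^{\mathrm{poly}(n)}$, which may change from line to line. The numbers $\alpha^{\pm1}$, $\beta^{\pm1}$ and $1/\delta$ are at most $E$, and so are $|k|$, $|h|$ and their first two derivatives. Hence $|f'(p)|+|f''(p)|\le E(1+|p|)^{-3}$, and the same holds for $g$. The kernel of $C(f,g)$ is
$$\frac1{2\pi}\,\frac{g(x)-g(y)}{x-y}\int e^{ip(x-y)}f'(p)\,dp .$$
It is therefore Lipschitz with constant $E$, and is bounded by
$$E\,(1+|x|+|y|)^{-1}(1+|x-y|)^{-1}.$$

Replace the kernel by zero outside a square of side $E$. Inside the square, replace it by constants in $\Q+i\Q$ on the cells of a grid of mesh $1/E$, preserving Hermitian symmetry. This can be done with an error of at most $\delta/4$ in the Hilbert--Schmidt norm. The resulting operator is the direct sum of zero and a Hermitian matrix $G$ of size at most $E$. Each entry of $G$ can be computed in polynomial space by a Riemann sum. Under the hypothesis of the theorem, $C(f,g)\ge0$ if and only if $G+\delta/2\ge0$.

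A Hermitian matrix is positive if and only if the coefficients of its characteristic polynomial alternate weakly in sign. These coefficients can be computed in space polylogarithmic in the length of the description of the matrix \cite{BCP}, and that length is at most $E$. So the whole test runs in space polynomial in $n$.
\end{proof}

\end{document}
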